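# Emulation of Turing machines by $S$-machines via perfect shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-deterministic multi-tape Turing machine with time complexity $T(n)\geq n$ can be emulated by an $S$-machine in time $O(T\log T)$ and space $O(T)$. This gives a short proof of a theorem of Chornomaz and Wagner, who obtained time $T^{1+\varepsilon}$ with a separate machine for each $\varepsilon>0$. The main tool is a four-state test for the positivity of a group word. It rests on the fact that $k$ perfect shuffles reverse a positive word of length $2^k$, whereas a single one shortens a suitably encoded word that has letters of both signs.

## 1. Introduction

$S$-machines were introduced by Sapir, Birget, and Rips [SBR] as a means of building computations into finitely presented groups. They underlie the theorem of [BORS] that a finitely generated group has word problem in NP if and only if it embeds in a finitely presented group with polynomial Dehn function, and they remain a standard tool (see, e.g., [Wag], [GW]). In such applications the running time of the machine governs the Dehn function, so it matters how fast an $S$-machine can emulate a Turing machine.

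The difficulty is that the tapes of an $S$-machine hold group words and that every rule can be run backward. An attempt to erase a letter that is not there simply writes its inverse. An emulation therefore needs some way of checking that a word is positive. For a Turing machine with time complexity $T$, the following emulations are known:

- The original one of [SBR] takes time $T^3$ and space $T$.
- The adding machine of Ol'shanskii and Sapir gives a much simpler one, at the price of an exponential slowdown (see the survey [Sap]).
- In 2023, Chornomaz and Wagner [CW] achieved time $T^{1+\varepsilon}$ and space $T$ for every $\varepsilon>0$. Their proof develops a programming language for $S$-machines and uses it to build three recursive hierarchies (counters, positivity tests, and tapes), whose depths depend on $\varepsilon$.

This manuscript gives a direct proof of the last result, with a better bound. The terminology is that of [CW], with full definitions in Sections 3 and 5. The language accepted by a machine $M$ is denoted $L_M$. Its *time complexity* $\mathsf{TM}_M(n)$ is the least $t$ such that every word of $L_M$ of length at most $n$ is accepted within $t$ steps. For an $S$-machine $\mathcal S$, the notation $\mathsf{TMSP}_{\mathcal S}\leq(f,g)$ means that every $w\in L_{\mathcal S}$ has an accepting computation of time at most $f(|w|)$ and space at most $g(|w|)$.

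**Theorem 1.1.** *Let $M$ be a multi-tape, non-deterministic Turing machine and set $T(n)=\max(\mathsf{TM}_M(n),n,2)$. Then there exist an $S$-machine $\mathcal S$ and a constant $C$ such that $L_{\mathcal S}=L_M$ and*
$$\mathsf{TMSP}_{\mathcal S}\leq(C\,T\log T,\ C\,T).$$

The machine $\mathcal S$ first imitates $M$ with no precautions, recording its history as a group word. The imitation is arranged to be faithful whenever this history is positive, so positivity has to be checked only once, at the end. To check it, the machine repeatedly deals an encoded copy of the history into two piles, as one would a deck of cards. A positive word of the right length comes out reversed after logarithmically many rounds. A change of sign causes a free cancellation in the first round, and the lost letters never come back.

Several ingredients are borrowed. The reduction of emulation to a positivity check and the recording of histories go back to [SBR], and the description of $S$-machines by graphs is taken from [CW]. The simulation of a stack by a free group in Section 5 is a variant of the padding construction of Kambites [Kam] (see also Corson [Cor]). The arithmetic of perfect shuffles is classical [DGK]. The principle that a deterministic procedure may safely be made symmetric is due to Lewis and Papadimitriou [LP]. The use of shuffles to detect negative letters appears to be new. Everything needed is proved below.

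Section 2 derives the theorem of [CW] from Theorem 1.1, and Section 3 recalls $S$-machines and $S$-graphs. The positivity check is built in Section 4. Section 5 expresses acceptance by $M$ in terms of positive paths in a graph, and Section 6 puts the two together.

The following notation is used throughout. Elements of the free group $F(A)$ are identified with reduced words, $|w|$ is the length of $w$, and $1$ is the empty word. A word is *positive* if all its letters lie in $A$, and *negative* if all lie in $A^{-1}$. The word $w$ read backward, with exponents unchanged, is denoted $\overline w$. Thus $\overline{uw}=\overline w\,\overline u$.

## 2. Implications of Theorem 1.1

As in [CW], write $f\preceq g$ if $f(n)\leq Cg(Cn)+C$ for some $C$ and all $n$, and write $f\preceq_1 g$ if $\max(f,n)\preceq\max(g,n)$. Applied to $\mathsf{TMSP}_{\mathcal S}$, these symbols refer to some pair of upper bounds. Since $T\log T=O(T^{1+\varepsilon})$, the main theorem of [CW] follows, with one machine serving for all $\varepsilon$.

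**Corollary 2.1** ([CW, Theorem 1.1]). *For every multi-tape, non-deterministic Turing machine $M$ there is an $S$-machine $\mathcal S$ with $L_{\mathcal S}=L_M$ such that, for all $\varepsilon>0$,*
$$\mathsf{TMSP}_{\mathcal S}\preceq(\mathsf{TM}_M^{1+\varepsilon}+n^{1+\varepsilon},\ \mathsf{TM}_M+n).$$
*Under the usual convention that $\mathsf{TM}_M\succeq n$, this reads $\mathsf{TMSP}_{\mathcal S}\preceq_1(\mathsf{TM}_M^{1+\varepsilon},\mathsf{TM}_M)$.*

The same convention is in force in the proof in [CW]: its last section begins by reducing to that case, and its final time estimate contains the term $n^{1+\varepsilon}$. Without the convention, the second form of the bound, applied to a machine that accepts at once, would assert that the positive words can be recognized in linear time. That is proved neither there nor here.

The *area* of a computation is the sum of the lengths of the words it passes through. Theorem 1.1 also lowers the resulting bound on the area of accepting computations from $T^{2+\varepsilon}$ to $T^2\log T$.

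## 3. $S$-machines and $S$-graphs

**Definition 3.1** ($S$-machine). Fix finite alphabets $A_1,\dots,A_N$ and finite sets $Q_1,\dots,Q_{N+1}$ of *state letters*, disjoint from each other and from the alphabets. Set $A_0=A_{N+1}=\emptyset$. An *admissible word* is a word $q_1w_1q_2\cdots w_Nq_{N+1}$ with $q_i\in Q_i$ and $w_i\in F(A_i)$. An *$S$-rule* has the form
$$[U_1\to x_1U_1'y_1,\ \dots,\ U_m\to x_mU_m'y_m].$$
Here $U_j$ and $U_j'$ are subwords of admissible words that begin with a letter of $Q_{l(j)}$ and end with a letter of $Q_{r(j)}$, where $r(j)<l(j+1)$. Further, $x_j\in F(A_{l(j)-1})$ and $y_j\in F(A_{r(j)})$.

The rule applies to an admissible word that contains every $U_j$. It makes all the replacements and freely reduces the result. Its inverse is the rule with parts $U_j'\to x_j^{-1}U_jy_j^{-1}$. An *$S$-machine* is a finite set of $S$-rules closed under inversion. The *time* of a computation is the number of rules applied, and its *space* is the greatest length of an admissible word in it.

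An input tape and two distinct tuples of state letters, the *start* and *end* states, are also fixed. A word $w$ is *accepted* if some computation leads from the start state, with $w$ on the input tape and all other tapes empty, to the end state with all tapes empty.

It is more convenient to work with the following special case of the $S$-graphs of [CW].

**Definition 3.2** ($S$-graph). An *$S$-graph* is a finite directed graph, whose vertices are called *states*, together with finitely many *tapes*. Each tape holds an element of the free group on its own finite alphabet, and the same symbol denotes a tape and its content. Each edge *locks* some of the tapes and prescribes a substitution $X\to \ell Xr$, with fixed words $\ell,r$, for each of the others. Substitutions that are not mentioned are trivial.

A *configuration* consists of a state and the contents of the tapes. Its *size* is the total length of these contents. An edge may be traversed only when the tapes it locks are empty. Traversing it forward performs its substitutions, and traversing it backward undoes them. A *computation* is a sequence of such traversals. Time, space, and acceptance are defined as above, with size in place of length.

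**Lemma 3.3.** *For every $S$-graph with $N$ tapes there is an $S$-machine with the same computations, in which a configuration of size $n$ corresponds to an admissible word of length $n+N+1$.*

*Proof.* Let $Q_1$ be the set of states and let $Q_i=\{q_i\}$ for $i>1$. Suppose an edge from $p$ to $p'$ multiplies tape $i$ by $\ell_i$ on the left and by $r_i$ on the right, where $\ell_i=r_i=1$ if the tape is locked. Form the rule
$$[\,p\to p'\ell_1,\ \ q_2\to r_1q_2\ell_2,\ \ \dots,\ \ q_{N+1}\to r_Nq_{N+1}\,].$$
For each locked tape $i$, fuse the $i$-th and $(i+1)$-st parts by concatenating their left sides and their right sides. The two state letters around tape $i$ must then be adjacent for the rule to apply, which means that tape $i$ is empty. So this rule and its inverse act as the two traversals of the edge. ∎

## 4. Positivity check

Fix a finite alphabet $\Theta$ and two new letters $c$ and $z$. Set $B=\Theta\cup\{c\}$ and $B_z=B\cup\{z\}$. Define the homomorphism
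$$\sigma\colon F(\Theta)\to F(B),\qquad \sigma(\theta)=\theta c\theta\quad(\theta\in\Theta).$$
The image of a letter $\theta^{\pm1}$ begins and ends with that letter, so no cancellation occurs when $\sigma$ is applied to a reduced word.

### 4.1. Dealing group words

Consider a word $x$ of even length in the letters of $B_z$ and their inverses, not necessarily reduced. Its *first pile* consists of the positive letters in odd positions and the negative letters in even positions. Its *second pile* consists of all the other letters. Thus:

$$\text{neighboring letters go to the same pile if and only if their signs are opposite.}\tag{4.1}$$

Let $\pi_1(x),\pi_2(x)\in F(B_z)$ be the two piles, each read from left to right.

By (4.1), a cancelling pair of neighbors lies in a single pile, and deleting it leaves every other letter in its pile. Letters also keep their piles when words of even length are concatenated or inverted. Hence
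$$E=\{x\in F(B_z) : |x| \text{ is even and no } z^{\pm1} \text{ goes to the first pile}\}$$
is a subgroup of $F(B_z)$, and $\pi_1,\pi_2$ are homomorphisms on $E$. Define
$$D(x)=\pi_2(x)\,\pi_1(x)\qquad\text{for }x\in E,$$
and leave $D$ undefined outside $E$. Clearly $|D(x)|\leq|x|$.

**Example 4.1.** On positive words, $D$ is the inverse of a perfect shuffle. Using digits as letters,
$$1234567z\ \mapsto\ 246z1357\ \mapsto\ 4z372615\ \mapsto\ z7654321.$$
The process stops here, as the last word is not in $E$. On the other hand, $D$ takes $\sigma(ab^{-1})=aca\,b^{-1}c^{-1}b^{-1}$ to the shorter word $cc^{-1}\cdot a^2b^{-2}=a^2b^{-2}$.

**Definition 4.2.** Let $v\in F(B)$. A word $x\in F(B_z)$ is *good for $v$* if, for some $j\geq0$, the iterate $D^j(x)$ is defined and lies in the coset $Ez\overline v$.

**Lemma 4.3.**

*(a) Let $v\in F(B)$ and $u\in E$. Then $u$ is good for $v$ if and only if $D(u)$ is. If $x\notin E$, then $x$ is good for $v$ if and only if $ux$ is.*

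*(b) Let $v\in F(B)$ be a positive word of length $2^k-1$, where $k\geq1$. Then $D^k(vz)$ is defined and equals $z\overline v$.*

*(c) Let $h\in F(\Theta)$ and $v=\sigma(h)$. If $vz$ is good for $v$, then $h$ is positive or negative.*

*Proof.* (a) The word $z\overline v$ has $z$ in the first position, so it is not in $E$. Hence $Ez\overline v$ is disjoint from $E$, which gives the first claim. In the second claim $D$ is undefined at both $x$ and $ux$, so both conditions say that $x\in Ez\overline v$.

(b) For a positive word in $E$ of length $2^k$,
$$D(x_1x_2\cdots x_{2^k})=x_2x_4\cdots x_{2^k}\ x_1x_3\cdots x_{2^k-1}.$$
So position $i$ receives the letter from position $2i$, with positions taken modulo $2^k+1$. After $j$ steps, position $i$ therefore holds the letter of $vz$ that started in position $2^ji$. In particular, $z$ is then in position $2^{k-j}$. This is even for $j<k$, so the next step is defined. As $2^k\equiv-1\pmod{2^k+1}$, after $k$ steps the word is reversed.

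(c) Suppose $h$ has letters of both signs. It must be shown that no iterate of $vz$ lies in $Ez\overline v$.

A word $u\in E$ cannot end with $z^{-1}$, since a negative letter in an even position goes to the first pile. So $uz\overline v$ is reduced as written. Consequently, every element of $Ez\overline v$ other than $z\overline v$ is longer than $vz$. As $v\neq1$, the words $vz$ and $z\overline v$ have different first letters. Hence $vz\notin Ez\overline v$.

If $vz\notin E$, there are no further iterates, so assume $vz\in E$. The word $h$ has a subword $\theta^{e}\eta^{-e}$ with $\theta,\eta\in\Theta$ and $e=\pm1$. Then $v$ has the subword
$$c^{e}\,\theta^{e}\,\eta^{-e}\,c^{-e}.$$
By (4.1), the two middle letters go to one pile and the two outer letters go to the other, where they are adjacent and cancel. Hence $|D(vz)|<|vz|$. Since $D$ never increases length, all iterates $D^j(vz)$ with $j\geq1$ are too short to lie in $Ez\overline v$. ∎

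### 4.2. The checker

The $S$-graph $\mathcal P$ has tapes $G,H$ over $B$, tapes $X,Y,Z$ over $B_z$, and four states: $\mathsf{copy}$, $\mathsf{join}$, $\mathsf{deal}$, and $\mathsf{match}$. Its edges are listed below. A row that mentions $a$ or $b$ stands for one edge for each choice of $a\in B$ and $b\in B_z$.

| Edge | Position | Locks | Substitutions |
|---|---|---|---|
| $e_1$ | loop at $\mathsf{copy}$ | | $G\to a^{-1}G,\ \ H\to aH,\ \ X\to Xa$ |
| $e_2$ | $\mathsf{copy}\to\mathsf{join}$ | $G,Y,Z$ | $X\to Xz$ |
| $e_3$ | $\mathsf{join}\to\mathsf{deal}$ | $Y,Z$ | |
| $e_4$ | loop at $\mathsf{deal}$ | | $X\to(ab)^{-1}X,\ \ Y\to Yb,\ \ Z\to Za$ |
| $e_5$ | $\mathsf{deal}\to\mathsf{join}$ | $X$ | |
| $e_6$ | loop at $\mathsf{join}$ | | $Y\to Yb,\ \ Z\to b^{-1}Z$ |
| $e_7$ | loop at $\mathsf{join}$ | | $X\to Xb,\ \ Y\to b^{-1}Y$ |
| $e_8$ | $\mathsf{join}\to\mathsf{match}$ | $G,Y,Z$ | $X\to z^{-1}X$ |
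| $e_9$ | loop at $\mathsf{match}$ | | $G\to Ga,\ \ H\to a^{-1}H,\ \ X\to a^{-1}X$ |

For $v\in F(B)$, let $I(v)$ be the configuration with state $\mathsf{copy}$, with $G=v$, and with all other tapes empty. A configuration is called *final* if its state is $\mathsf{match}$ and $H=X=1$.

**Proposition 4.4.**

*(a) If a computation of $\mathcal P$ leads from $I(v)$ to $I(v')$, then $v=v'$.*

*(b) If $h\in F(\Theta)$ and a computation of $\mathcal P$ leads from $I(\sigma(h))$ to a final configuration, then $h$ is positive or negative.*

*(c) If $v\in F(B)$ is a positive word of length $2^k-1$, where $k\geq1$, then a computation of $\mathcal P$ of time $O(k2^k)$ and space at most $2^{k+1}$ leads from $I(v)$ to the final configuration with $G=\overline v$ and all other tapes empty.*

*Proof.* Assign to every configuration a pair of words $(v,x)\in F(B)\times F(B_z)$ as follows.

| State | $v$ | $x$ |
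|---|---|---|
| $\mathsf{copy}$ | $\overline H\,G$ | $XGz$ |
| $\mathsf{join}$ | $\overline H$ | $XYZ$ |
| $\mathsf{deal}$, with $X\in E$ | $\overline H$ | $Y\pi_2(X)\,Z\pi_1(X)$ |
| $\mathsf{deal}$, with $X\notin E$ | $\overline H$ | $X$ |
| $\mathsf{match}$ | $\overline{GH}$ | $zGX$ |

Compare the pairs before and after a forward traversal of each edge.

- The loops $e_1,e_6,e_7,e_9$ change neither word, as the inserted letters cancel.
- At both ends of $e_2$ the pair is $(\overline H,Xz)$, and at both ends of $e_8$ it is $(\overline H,X)$. Here $X$ denotes the content before the traversal.
- At both ends of $e_5$ the pair is $(\overline H,YZ)$, because $X=1\in E$.
- The edge $e_3$ preserves $v$. It replaces $x=X$ by $D(x)$ if $x\in E$, and preserves $x$ otherwise.
- The loop $e_4$ preserves $v$. Since $ab\in E$, it does not affect whether $X\in E$. If $X\in E$, it preserves $x$, because $\pi_1(ab)=a$ and $\pi_2(ab)=b$. If $X\notin E$, it replaces $x$ by $(ab)^{-1}x$.

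By Lemma 4.3(a), no edge changes $v$ or changes whether $x$ is good for $v$. The same then holds for backward traversals, and so for all computations.

The pair assigned to $I(v)$ is $(v,vz)$, which proves (a). The pair assigned to a final configuration is $(\overline G,zG)$, and $zG$ is good for $\overline G$. So in (b), the word $\sigma(h)z$ is good for $\sigma(h)$, and Lemma 4.3(c) applies.

For (c), use $e_1$ to empty $G$ one letter at a time, and then apply $e_2$. Now $H=\overline v$ and $X=vz$.

Whenever the state is $\mathsf{join}$, $Y=Z=1$, and $X$ is a positive word of $E$ of length $2^k$, the following round replaces $X$ by $D(X)$. Apply $e_3$, deal $X$ onto $Y$ and $Z$ with $e_4$, and apply $e_5$. Then move $Z$ to the end of $Y$ with $e_6$, and move $Y$ to $X$ with $e_7$. This takes $2^{k+1}+2$ steps.

By Lemma 4.3(b), $k$ rounds can be performed, and they produce $X=z\overline v$. Finally, apply $e_8$ and use $e_9$ to empty $H$ and $X$, leaving $G=\overline v$. No configuration along the way has size greater than $2|v|+1$. ∎

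## 5. Simulating Turing machines

### 5.1. Turing machines and stacks

Turing machines are understood as in [SBR] and [CW]. Each tape holds a word $\alpha uqv\omega$, where $\alpha,\omega$ are end markers, $q$ is the state of the head, and $u,v$ are positive words. A transition replaces, on every tape, a specified subword containing the head by another specified word. The input configuration of a positive word $w$ over the input alphabet $A$ has the heads in their start states, $u=w$ on the first tape, and all other words $u,v$ empty. The word $w$ is accepted if some sequence of transitions brings the heads to their accept states.

Fix such a machine $M$ and define $T$ as in Theorem 1.1. From here on, implied constants depend only on $M$.

**Definition 5.1** (Stack graph). A *stack graph* with $r$ stacks over a finite alphabet $\Sigma$ is a finite directed graph with two distinct vertices $s,f$, such that no edge enters $s$ and no edge leaves $f$. Each edge carries at most one instruction, which is one of:

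- emit a letter $a\in A$;
- push a letter $y\in\Sigma$ onto stack $i$;
- pop a letter $y\in\Sigma$ from stack $i$.

A sequence of pushes and pops on one stack is *legal* if, starting from the empty stack, every pop finds its letter on top and the stack ends up empty. A directed path from $s$ to $f$ is *legal* if its sequence of instructions on each stack is legal.

**Lemma 5.2.** *There is a stack graph whose legal paths emit exactly the words of $L_M$. Moreover, each $w\in L_M$ is emitted by a legal path of length $O(T(|w|))$.*

*Proof.* Represent each tape by two stacks holding $\alpha u$ and $\omega\overline v$, with their tops on the right. Take a vertex for each tuple of states of the heads. For each transition, add a path through new vertices that pops the letters being replaced and pushes their replacements.

From $s$, add a path that pushes the end markers and arrives at a loading vertex. For each $a\in A$, attach to this vertex a circuit of two edges that emits $a$ and pushes it onto the first stack. Add an edge from the loading vertex to the tuple of start states. Finally, add an edge from the tuple of accept states to a clearing vertex, a loop at this vertex for every pop instruction, and an edge from it to $f$.

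A legal path then consists of loading the word it emits, an accepting computation of $M$ on that word, and clearing the stacks. Every accepting computation arises in this way. The length bound follows, since clearing takes no more steps than there were pushes. ∎

### 5.2. Stacks in a free group

Let $\#$ be a new letter. A *padding* of a sequence of $m$ instructions on one stack is a product $g_1\cdots g_m\#^{-j}$ in $F(\Sigma\cup\{\#\})$, where
$$g_l=\begin{cases}\#y&\text{if instruction } l \text{ pushes } y,\\ \#^{-j_l}y^{-1}&\text{if instruction } l \text{ pops } y,\end{cases}$$
and $j$ and the $j_l$ are arbitrary non-negative integers.

**Lemma 5.3** (cf. [Kam]). *A sequence of instructions is legal if and only if one of its paddings equals $1$. In such a padding, $j+\sum j_l$ is the number of pushes.*

*Proof.* Say that a word *represents* the stack if it is positive and deleting all letters $\#$ from it gives the content of the stack.

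Suppose the sequence is legal. Then the exponents can be chosen in turn so that each partial product represents the stack: when $y$ is popped, the current word ends with $y\#^{j_l}$ for some $j_l\geq0$. After the last instruction the word is $\#^j$ for some $j\geq0$, as required.

Conversely, suppose a padding equals $1$. Call a reduced word *spoiled* if it has a negative letter and its rightmost negative letter is not $\#^{-1}$. Let $g$ be a reduced word that is positive or spoiled, and consider the effect of one instruction.

- As $g$ does not end with $\#^{-1}$, multiplying by $\#y$ causes no cancellation.
- If $g$ ends with $y\#^{j_l}$, then multiplying by $\#^{-j_l}y^{-1}$ removes this positive suffix.
- If $g$ does not end with $y\#^{j_l}$, then the reduced form of $g\#^{-j_l}$ does not end with $y$. So that of $g\#^{-j_l}y^{-1}$ ends with $y^{-1}$ and is spoiled.

In all three cases a spoiled word stays spoiled. Since $g_1\cdots g_m=\#^j$ is not spoiled, no partial product is spoiled, and the third case never occurs. By induction, every pop finds its letter on top and every partial product represents the stack. The last of them is $\#^j$, so the stack ends up empty.

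The final claim follows by taking the exponent sum of $\#$. ∎

A directed path in a graph with edge set $\Theta$ is identified with the corresponding positive word in $F(\Theta)$.

**Proposition 5.4.** *There exist a finite directed graph $\Gamma$ with edge set $\Theta$ and distinct vertices $s,f$, with no edge entering $s$, a constant $C_0\in\mathbb N$, and homomorphisms*
$$\phi_0\colon F(\Theta)\to F(A),\qquad \phi_1,\dots,\phi_r\colon F(\Theta)\to F(\Sigma\cup\{\#\})$$
*with the following properties. Call a directed path $h$ from $s$ to $f$ a witness for $w\in F(A)$ if $\phi_0(h)=w$ and $\phi_1(h)=\dots=\phi_r(h)=1$. Then:*

*(a) Every word that has a witness lies in $L_M$.*

*(b) Every $w\in L_M$ has a witness of each length $m\geq C_0T(|w|)$.*

*Proof.* Start with the stack graph of Lemma 5.2. In what follows, any value of $\phi_0,\dots,\phi_r$ on an edge that is not specified is $1$.

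- If $\theta$ emits $a$, set $\phi_0(\theta)=a$.
- If $\theta$ pushes $y$ onto stack $i$, set $\phi_i(\theta)=\#y$.
- Subdivide each edge that pops $y$ from stack $i$ by a new vertex. Let $\phi_i$ take the value $y^{-1}$ on the second half of the edge, and attach to the new vertex a loop on which $\phi_i$ takes the value $\#^{-1}$.
- At $f$, attach for each $i\in\{1,\dots,r\}$ a loop on which $\phi_i$ takes the value $\#^{-1}$. Attach also one *idle* loop, on which all values are $1$.

Apart from uses of the idle loop, a directed path $h$ from $s$ to $f$ in the resulting graph $\Gamma$ amounts to such a path in the stack graph together with a choice of padding for each stack. The emitted word is $\phi_0(h)$, and the padding for stack $i$ is $\phi_i(h)$. So (a) follows from Lemmas 5.2 and 5.3.

By the same lemmas, a legal path emitting $w$ yields a witness for $w$ that is at most twice as long. This witness can be lengthened at will using the idle loop, which proves (b). ∎

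## 6. Proof of Theorem 1.1

By Lemma 3.3, it suffices to construct a suitable $S$-graph $\mathcal G$. Take $\Gamma$ from Proposition 5.4, and let $\mathcal P$ be the checker of Section 4 for its edge set $\Theta$.

The tapes of $\mathcal G$ are the input tape $W$ over $A$, tapes $K_1,\dots,K_r$ over $\Sigma\cup\{\#\}$, and the five tapes of $\mathcal P$. Its states are the vertices of $\Gamma$ and the four states of $\mathcal P$. The start state is $s$ and the end state is $\mathsf{match}$. The edges are:

1. Each edge $\theta$ of $\Gamma$, locking nothing, with the substitutions
$$W\to\phi_0(\theta)^{-1}W,\qquad K_i\to K_i\,\phi_i(\theta)\quad(1\leq i\leq r),\qquad G\to G\,\sigma(\theta).$$
2. A *bridge* from $f$ to $\mathsf{copy}$, which locks every tape except $G$ and changes nothing.
3. The edges of $\mathcal P$.
4. For each $a\in B$, an *erasing loop* at $\mathsf{match}$, which locks $H$ and $X$ and has the substitution $G\to a^{-1}G$.

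Suppose a computation starts from the input configuration of $w$ and follows a walk in $\Gamma$, traversing edges in either direction. If the walk spells $h\in F(\Theta)$, then at its end
$$W=\phi_0(h)^{-1}w,\qquad K_i=\phi_i(h),\qquad G=\sigma(h),\tag{6.1}$$
and all other tapes are empty.

**Lemma 6.1.** *Every word accepted by $\mathcal G$ lies in $L_M$.*

*Proof.* Take an accepting computation of $w\in F(A)$ and stop it at its first final configuration. One exists because the accept configuration is final. Erasing loops apply only to final configurations, so none has been used up to this point.

Each time the computation crosses the bridge and later returns, it performs in between a computation of $\mathcal P$ from some $I(v)$ to some $I(v')$. By Proposition 4.4(a), $v=v'$, so this excursion can be cut out. What remains is a walk in $\Gamma$ from $s$ to $f$, one crossing of the bridge, and a computation of $\mathcal P$ that ends in a final configuration.

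Let $h$ be the reduced form of the word spelled by the walk. The locks on the bridge and (6.1) give $\phi_0(h)=w$ and $\phi_i(h)=1$ for $i\geq1$. The computation of $\mathcal P$ starts at $I(\sigma(h))$, so $h$ is positive or negative by Proposition 4.4(b).

Free reduction only removes backtracking, so $h$ is itself a walk from $s$ to $f$. It is nonempty because $s\neq f$, and its first letter is positive because no edge enters $s$. Hence $h$ is positive, that is, a directed path. It is therefore a witness for $w$, and $w\in L_M$ by Proposition 5.4(a). ∎

**Lemma 6.2.** *Every $w\in L_M$ is accepted by $\mathcal G$ in time $O(T\log T)$ and space $O(T)$, where $T=T(|w|)$.*

*Proof.* Let $m$ be the least number of the form $(4^j-1)/3$ with $m\geq C_0T$. Then $m\leq4C_0T$. By Proposition 5.4(b), $w$ has a witness $h$ of length $m$.

Follow $h$ in $\Gamma$. This takes $m$ steps, each of which changes the size of the configuration by a bounded amount. By (6.1), the bridge can now be crossed, and it leads to $I(v)$ with $v=\sigma(h)$.

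The word $v$ is positive and has length $3m=2^{2j}-1$. So Proposition 4.4(c) leads, in time $O(m\log m)$ and space $O(m)$, to the final configuration with $G=\overline v$ and all other tapes empty. Then $3m$ erasing loops empty $G$.

The whole computation has time $O(m\log m)$ and space $|w|+O(m)$. Since $|w|\leq T$ and $m=O(T)$, the statement follows. ∎

Lemmas 6.1, 6.2, and 3.3 together prove Theorem 1.1.
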